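# Tight Communication Bounds for Principal Component Analysis in the Column Partition Model

Claude

*Autonomous unpublished manuscript*

## Abstract

The columns of a matrix $A\in\mathbb R^{m\times n}$ are split among $s$ machines. Given $k\le m/2$ and $0<\varepsilon<1$, the machines must agree on an orthonormal $U\in\mathbb R^{m\times k}$ with
$$\|A-UU^TA\|_F^2\le(1+\varepsilon)\|A-A_k\|_F^2.\tag{1}$$
Boutsidis, Woodruff and Zhong (STOC 2016) showed that $O(skm)+\mathrm{poly}(sk/\varepsilon)$ words suffice and that $\Omega(skm)$ are necessary. This leaves the cost of high precision undetermined. We prove that for all $s,k,m,\varepsilon$ the communication complexity is
$$\tilde\Theta\Big(skm+\min\big\{sm^2,\ (skm)^{4/5}(k/\varepsilon)^{2/5}\big\}\Big).$$

1. The upper bound comes from a new protocol. In particular, the additive term can be lowered to $k^2/\varepsilon^2$, with no dependence on $s$.
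2. The lower bound holds for randomized protocols with arbitrary messages and any number of rounds.
3. For streams of columns, the number of passes times the space is at least the same expression with $s=2$.

## 1 Introduction

When data points are stored on different machines, communication is usually the main cost of Principal Component Analysis (PCA). The standard formalization is the *column partition model*. Machine $i$ holds a block $A_i$ of columns of $A=(A_1\ \cdots\ A_s)$ and exchanges messages with a coordinator.

Early protocols used $O(skm/\varepsilon)$ numbers [FSS13, Lib13, BKLW14, GP14, KVW14]. Boutsidis, Woodruff and Zhong [BWZ16] were motivated by applications with very small $\varepsilon$. They moved the dependence on $\varepsilon$ into an additive term $s\cdot\mathrm{poly}(k/\varepsilon)$, and proved an $\Omega(skm)$ lower bound. These bounds match when $m$ exceeds a polynomial in $k/\varepsilon$.

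For smaller $\varepsilon$ the additive term dominates. To our knowledge, no lower bound growing with $1/\varepsilon$ was known for randomized interactive protocols in this model. The $\Omega(\varepsilon^{-2})$ bound quoted in [BWZ16] splits single entries between machines, so it does not apply.

### 1.1 Our Results

Throughout, $\tilde O,\tilde\Omega,\tilde\Theta$ hide powers of $\log(smn/\varepsilon)$. Put
$$t_*=\min\Big\{m,\ k\cdot\max\Big\{1,\Big(\frac{k}{\varepsilon^2sm}\Big)^{1/5}\Big\}\Big\}.$$

**Theorem 1** (from Theorems 10 and 13). *Let $s\ge2$, $1\le k\le m/2$, $n\ge sm$ and $0<\varepsilon<1$. The randomized communication complexity of PCA in the column partition model is $\tilde\Theta(smt_*)$ bits. The upper bound holds for every $n$.*

| Range of $m$ | Communication complexity |
|---|---|
| $m\le k\,\varepsilon^{-1/3}s^{-1/6}$ | $\tilde\Theta(sm^2)$ |
| $k\,\varepsilon^{-1/3}s^{-1/6}\le m\le k/(s\varepsilon^2)$ | $\tilde\Theta\big((skm)^{4/5}(k/\varepsilon)^{2/5}\big)$ |
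| $m\ge k/(s\varepsilon^2)$ | $\tilde\Theta(skm)$ |

*Table 1: The three regimes. The first two are empty when $s\varepsilon^2>1$.*

In the first regime, sending every local covariance matrix is optimal. In the second, the complexity is a weighted geometric mean of $skm$ and $k^2/\varepsilon^2$. Hence $\tilde O(skm+k^2/\varepsilon^2)$ bits always suffice.

**Corollary 2.** *A $p$-pass algorithm that reads the columns of $A$, uses $S$ bits of space, and computes $U$ from its final state has*
$$pS=\tilde\Omega\big(km+\min\{m^2,(km)^{4/5}(k/\varepsilon)^{2/5}\}\big).$$

**Remark 3.** Like [BWZ16], our bounds do not depend on the condition number of $A$. Unlike their protocol, ours uses many rounds. We have not optimized the logarithmic factors.

### 1.2 Technical Overview

#### 1.2.1 Upper Bound

Let $M=AA^T$ and $\Delta=\|A-A_k\|_F^2$. It is enough to find $k$ directions, each optimal up to an additive $\gamma\approx\varepsilon\Delta/k$.

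Each machine first sends its top $t$ directions and $t$ random combinations of the rest, at total cost $\tilde O(stm)$. Our main step shows that a linear system in $\sigma I-M$ can then be solved with $\tilde O(sm)$ bits, provided $\sigma$ exceeds $\|M\|$ by
$$\mu=\Delta/\sqrt{stm}.$$
This is the cost of a single product with $M$. The solver uses sketches that are independent across machines, so that their errors average out.

A Chebyshev iteration finds one direction with $\tilde O(\sqrt{1+\mu/\gamma})$ solves. Balancing $stm$ against $skm\sqrt{\mu/\gamma}$ gives $t=t_*$.

#### 1.2.2 Lower Bound

We hide a $t\times t$ eigenvalue problem, shared by two players, inside a PCA instance as a perturbation of size about $\sqrt{t/(sm)}$. The proof has three steps.

1. A PCA protocol with much fewer than $stm$ bits reveals much less than $t^2$ bits of *information* about the hidden problem.
2. A few calls to such a protocol test whether a matrix of order about $t$ is nearly singular.
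3. A few singularity tests count the eigenvalues of a Gaussian matrix $X+Y$ above a threshold. By eigenvalue rigidity, this count detects a correlation of about $1/t$ between the entries of $X$ and $Y$. Detecting it requires $\tilde\Omega(t^2)$ bits of information.

### 1.3 Road Map

Section 2 discusses earlier work, and Section 3 gives definitions and the results we quote. Section 4 contains the protocol, and Section 5 the lower bound.

## 2 Related Work

**Protocols.** Huang, Lin, Zhang and Zhang [HLZZ21] improved the bound of [BWZ16] to $\tilde O(skm+\sqrt s\,(k/\varepsilon)\min\{m,k/\varepsilon^2\})$ by sampling from the local residuals. The Krylov method of Bakshi, Clarkson and Woodruff [BCW22] uses $\tilde O(k\varepsilon^{-1/3})$ matrix-vector products, each costing $O(sm)$ numbers. For $s=2$ and $m=k/\varepsilon$, the best of these bounds is $k^2\varepsilon^{-4/3}$, while Theorem 1 gives $k^2\varepsilon^{-6/5}$. Ghadiri et al. [G+24] obtain $\tilde O(km/\varepsilon^2+sk/\varepsilon)$ when only the coordinator needs the answer.

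Our outer iteration follows the shift-and-invert method of Garber et al. [G+16], with variance reduction [JZ13] and one-vector-at-a-time deflation as in [AL16]. The new ingredients are the estimators in Lemma 11.

**Lower bounds.** Woodruff [Woo14] proved an $\Omega(km/\varepsilon)$ bound for one pass. The bounds of [SER18, BHSW20, BN23, Z+26] concern algorithms restricted to matrix-vector queries, and do not apply to arbitrary messages. Wang [Wan26] studies exact singularity of integer matrices, whereas we need a promise of polynomial conditioning.

We reduce from the Gaussian form of Gap-Hamming [CR12], using the information inequality of Hadar, Liu, Polyanskiy and Shayevitz [HLPS19]. The use of many nearly orthogonal samples in Lemma 14 comes from the Gap-Hamming proofs of Vidick [Vid12] and Sherstov [She12]. The rational approximation in Lemma 19 is classical sinc quadrature [Ste93].

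## 3 Preliminaries

**Definition 4** (Distributed PCA, column partition model). The entries of $A$ are integers of magnitude at most $(smn/\varepsilon)^{C_0}$, for a large constant $C_0$. Each machine has a two-way link to a coordinator, who has no input. A machine's messages depend only on its input, the public coins, and the earlier bits on its own link. With probability at least $2/3$, all machines must output the same $k$-dimensional subspace, and an orthonormal basis $U$ of it must satisfy (1). The cost is the worst-case total number of bits. Local computation is free.

By Newman's argument, private coins suffice at an extra cost of $\tilde O(s)$ bits.

**Notation.** Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $M=AA^T$, and let $\Delta=\sum_{j>k}\lambda_j$. Then (1) is equivalent to
$$\operatorname{tr}(U^TMU)\ge\lambda_1+\dots+\lambda_k-\varepsilon\Delta.\tag{2}$$
We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_*$ for the nuclear norm, and $P_F$ for the projection onto $F$. A scalar added to a matrix stands for that multiple of $I$. The letters $C,c$ denote positive constants, and $\lesssim$ hides logarithmic factors. A quantity is *tiny* if it can be made smaller than any fixed inverse polynomial, and *w.h.p.* means with tiny failure probability.

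We use standard Gaussian concentration, the matrix Chernoff bound [Tro12], and the following results.

**Fact 5** [HLPS19]. *Let $X,Y$ consist of independent pairs of standard Gaussians with correlation $\rho$. Let $P^\rho$ be the law of the transcript $\Pi$ of a two-party protocol on $(X,Y)$. Then $D(P^\rho\|P^0)\le\rho^2I(\Pi;X,Y)$, where the information is computed under correlation $\rho$.*

**Fact 6.** *(a) [Dal12, Corollary 4] The empirical spectral law $L_d$ of a $d\times d$ GOE matrix, scaled so that the limit is the semicircle law on $[-2,2]$, has $\mathbb E\,W_2^2(L_d,\mathrm{sc})\le C\log d/d^2$.*

*(b) [Sza91] The $i$-th smallest singular value of a $d\times d$ matrix $G$ with i.i.d. $N(0,1/d)$ entries is at most $\alpha i/d$ with probability at most $(C\alpha)^{i^2}$. Hence $\|G^{-1}\|_*\le Cd\log d$ with probability $0.999$.*

**Fact 7** (Sharp Young inequality [Bec75, BL76]). *Let $\varphi$ be the standard Gaussian density on $\mathbb R^N$, and let $p=r/(r-1)$. Then*
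$$\|f_1*\dots*f_r\|_\infty\le(2\pi r)^{-N/2}\prod_i\big(\|f_i\|_p/\|\varphi\|_p\big).$$

**Fact 8** ([CW09, Lemma 4.1], as used in [BWZ16]). *If $\operatorname{rank}A\ge2k+2$, then $\Delta\ge1/\mathrm{poly}(smn/\varepsilon)$.*

## 4 Distributed PCA in the column partition model

### 4.1 Background material

A *sketch of size $b$* is a matrix $\Pi=\frac1b\sum_{a\le b}g_ag_a^T$, where the $g_a$ are public standard Gaussian vectors. The $b$ numbers $\langle g_a,x\rangle$ determine $\Pi x$, and
$$\mathbb E\,\Pi x=x,\qquad \operatorname{Cov}(\Pi x)\preceq\tfrac2b\|x\|^2I.\tag{3}$$

**Lemma 9.** *Let $\mu\preceq H\preceq\sigma$. Suppose that for any $z$ we can sample $Hz-\xi$, where $\mathbb E\xi=0$ and $\mathbb E\,\xi^TH^{-1}\xi\le V\|z\|^2$. Then a linear system in $H$ can be solved to tiny relative error, w.h.p., using $\tilde O((V+\sigma)/\mu)$ samples and $\tilde O(1)$ exact products.*

*Proof.* Let the system be $Hz^*=f$, and put $\alpha=1/(16(V+\sigma))$. Start from $z_0=0$ and iterate $z_{j+1}=z_j+\alpha(f-Hz_j+\xi_j)$. Let $e_j=z_j-z^*$ and $\Phi_j=e_j^TH^{-1}e_j$. Conditionally on $z_j$,
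$$\mathbb E\,\Phi_{j+1}\le\Phi_j-2\alpha\|e_j\|^2+\alpha^2\sigma\|e_j\|^2+2\alpha^2V(\|e_j\|^2+\|z^*\|^2)\le\Phi_j-\alpha\|e_j\|^2+\tfrac\alpha8\|z^*\|^2.$$
Sum this over $\lceil8/(\alpha\mu)\rceil$ steps and use $\Phi_0\le\|z^*\|^2/\mu$. The average iterate then has mean squared error at most $\|z^*\|^2/4$. Compute its residual exactly, and repeat $\tilde O(1)$ times. ∎

### 4.2 Description of the algorithm

Put $t=\lceil2t_*\rceil$ and $M_i=A_iA_i^T$. Let $\Delta_i$ be the sum of the eigenvalues of $M_i$ after the first $k$.

1. **Easy cases.** If $t\ge m/4$, the coordinator collects the $M_i$ and broadcasts $M$. Otherwise, each machine of rank at most $2k+1$ sends a maximal independent set of columns of $M_i$ with their indices, which determines $M_i$. If all machines do so and $\operatorname{rank}M\le2k+1$, the coordinator broadcasts $M$ in the same form. After either broadcast, everyone computes $U$ locally.

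2. **Local truncation.** Machine $i$ sends the best rank-$t$ approximation of $M_i$ in factored form, together with the trace of the remainder $E_i$. Let $M_0$ be the sum of these approximations. The coordinator announces $\tilde\Delta=\operatorname{tr}M-\sum_{j\le k}\lambda_j(M_0)$. Machine $i$ then acts as $\lceil s\Delta_i/\tilde\Delta\rceil$ virtual machines, each holding an equal fraction of $E_i$. From now on the $E_i$ denote these pieces.

3. **Sampling.** Each virtual machine sends $t$ vectors $E_i^{1/2}g$, for independent Gaussian $g$. The coordinator adds $1/t$ times their outer products to $M_0$, obtaining $\tilde M$.

4. **Large eigenvalues.** Let $G$ be a rounded Gaussian $m\times4t$ matrix and $q=\tilde O(1)$. The parties compute $M^qG$ and $M^{q+1}G$ exactly. The coordinator broadcasts the Ritz vectors of $M$ on $\operatorname{span}(M^qG)$ whose values are at least $2\tilde\Delta/t$, keeping the top $k$ if there are more. They form the first columns of $U$.

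5. **Remaining vectors.** While $U$ has fewer than $k$ columns, all parties conjugate their matrices by $I-UU^T$. They run Lemma 12 on the result, and the coordinator broadcasts its output as the next column.

### 4.3 Main result

**Theorem 10.** *The algorithm uses $\tilde O(smt_*)$ bits, and its output satisfies (1) w.h.p.*

### 4.4 Proof of Theorem 10

Steps 1–4 cost $\tilde O(stm)$. After Step 1, Fact 8 lets us absorb tiny absolute errors into $\varepsilon\Delta$. All messages are therefore rounded, without bias, to $\tilde O(1)$ bits per number. In Lemma 9 this adds a tiny variance to each sample and a tiny error to each exact product. It changes the final error by a tiny amount.

**Steps 2 and 3.** We have $\sum_i\Delta_i\le\Delta$. Before splitting, $\operatorname{tr}E_i\le\Delta_i$ and $\|E_i\|\le\Delta_i/(t-k)\le2\Delta_i/t$. Thus $0\preceq M-M_0\preceq2\Delta/t$, which gives $\Delta\le\tilde\Delta\le2\Delta$. There are $s'\le2s$ virtual machines. For the rest of this section we write $\Delta$ for $\tilde\Delta$.

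Each outer product added in Step 3 has norm $\lesssim\Delta/(st)$ w.h.p. The matrix Chernoff bound gives
$$M\preceq2\tilde M+\tilde O(\Delta/(st)),\qquad\operatorname{tr}(\tilde M-M_0)\lesssim\Delta.\tag{4}$$

**Step 4.** We have $\lambda_{k+t+1}\le\Delta/t$. The projection of $G$ onto the top $k+t$ eigenvectors has a right inverse of polynomial norm w.h.p. So every eigenvector with eigenvalue at least $2\Delta/t$ lies within distance $2^{-q}\cdot\mathrm{poly}$ of $Y=\operatorname{span}(M^qG)$.

Two things follow. The selected Ritz values equal the corresponding $\lambda_j$ up to a tiny error. Also, $x^TMx\le2\Delta/t+\text{tiny}$ for unit $x\perp Y$.

Suppose fewer than $k$ vectors were selected. Split any unit $x\perp U$ into its components in $Y$ and $Y^\perp$. This gives $x^TMx\le5\Delta/t$. Hence, in Step 5, the conjugated matrices satisfy (4) and
$$\|M\|\le\frac{5\Delta}t,\qquad\operatorname{tr}M\le4\Delta,\qquad\|E_i\|\le\frac{2\Delta}{st},\qquad M=M_0+\sum_iE_i.\tag{5}$$

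**Step 5.** Put $\mu=\Delta/\sqrt{stm}$ and $\gamma=\varepsilon\Delta/(4k)$. We define a matrix $K$ with the same nonzero eigenvalues as $M$.

- If $m\le st$, let $K=M$. The coordinator stores all vectors.
- If $m>st$, let $K=B^TB$, where $B=(B_0\ B_1\cdots B_{s'})$, $B_0=M_0^{1/2}$ and $B_i=E_i^{1/2}$. A vector $u=(u_0,\dots,u_{s'})$ is stored in blocks by the corresponding parties.

In both cases an exact product with $K$ costs $\tilde O(sm)$.

**Lemma 11.** *If $\|M\|+\mu\le\sigma\lesssim\Delta/t$, then a system in $H=\sigma-K$ can be solved to tiny error, w.h.p., with $\tilde O(sm)$ bits.*

*Proof.* We apply Lemma 9, using fresh independent sketches of size $b=\lceil\Delta/\sigma\rceil$. Put $\beta=\min\{\Delta/(st),\sigma\}$. Then $\|E_i\|\le2\beta$ and $\sum_i\|E_i\|_F^2\lesssim\beta\Delta$. Also,
$$H^{-1}=\frac{1+KH^{-1}}\sigma\preceq\frac1\sigma+\frac K{\sigma\mu}.\tag{6}$$

*Case $m\le st$.* To estimate $Mx$ for a unit $x$, the coordinator sends $\Pi x$ to a uniformly random virtual machine $i$. That machine returns $\Pi'w$, where $w=s'E_i\Pi x$. Then $M_0x+\Pi'w$ is unbiased. By (3),
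$$\mathbb E\|w\|^2\le s'\sum_i\big(\|E_ix\|^2+2\|E_i\|_F^2/b\big)\lesssim s\beta\sigma.$$
By (3) and (6), the error $\xi$ of the estimate satisfies
$$\mathbb E\,\xi^TH^{-1}\xi\le\mathbb E\|w\|^2\Big(\frac1\mu+\frac{2\operatorname{tr}H^{-1}}b\Big)\lesssim s\beta\sigma\Big(\frac1\mu+\frac m\Delta\Big).$$
A sample costs $\tilde O(b)$. Up to logarithmic factors, the total cost of the samples is
$$\frac{s\beta\Delta}{\mu^2}+\frac{s\beta m}\mu+\frac\Delta\mu\le sm+sm\sqrt{\frac m{st}}+\sqrt{stm}\le3sm.$$

*Case $m>st$.* Put $\nu=\sqrt{\beta\sigma}$. Let $P$ project onto the eigenvectors of $\tilde M$ with eigenvalue at least $\nu$. Only the coordinator knows $P$. By (4) and (5),
$$\operatorname{rank}P\lesssim\Delta/\nu,\qquad\|(I-P)B\|^2\lesssim\nu.$$
(If $\beta=\sigma$, the second bound holds simply because $\|M\|\le\sigma$.) Let $\|u\|=1$ and $y=Bu$. We estimate $Ku=B^Ty$ in three exchanges.

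(a) With a separate sketch for each machine, the coordinator obtains $y_1=P\big(B_0u_0+\sum_i\Pi_iB_iu_i\big)$. The error $e=y_1-Py$ has covariance $\preceq(4\beta/b)P$, so $\mathbb E\|e\|^2\lesssim\beta\sigma/\nu=\nu$.

(b) With one sketch common to all machines, the coordinator obtains $\Pi d$, where $d=y-y_1=(I-P)y-e$. Here $\mathbb E\|d\|^2\lesssim\nu$. It forms $z=y_1-P\Pi d$, which satisfies $\mathbb E\|z\|^2\lesssim\sigma+\nu+\nu\operatorname{rank}(P)/b\lesssim\sigma$.

(c) It sends $\Pi d$ and $\Pi_i'z$ to machine $i$, which computes $B_i^T(\Pi d+\Pi_i'z)$. The coordinator computes $B_0^T(\Pi d+z)$.

The result is $Ku+\xi$, where $\xi$ is a sum of three uncorrelated terms of mean zero:
$$\xi=B^Te+B^T(I-P)(\Pi-I)d+\big(B_i^T(\Pi_i'-I)z\big)_{i\ge1}.$$
We have $\|M\|_F^2\lesssim\sigma\Delta$ and $\|M(I-P)\|_F^2\le\|B\|_F^2\|(I-P)B\|^2\lesssim\Delta\nu$. Therefore (3) gives
$$\mathbb E\|\xi\|^2\lesssim\frac\Delta b(\beta+\nu+\sigma)\lesssim\sigma^2,\qquad\mathbb E\|B\xi\|^2\lesssim\frac{\sigma\Delta\beta+\Delta\nu^2+\beta\Delta\sigma}b\lesssim\sigma^2\beta.$$
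By (6) we may take $V\lesssim\sigma+\sigma\beta/\mu$. A sample costs $\tilde O(sb)$. Up to logarithmic factors, the total is
$$s\Delta/\mu+s\Delta\beta/\mu^2\le s\sqrt{stm}+sm\le2sm.\qquad∎$$

**Lemma 12.** *Under (4) and (5), the coordinator can find a unit $v$ with $v^TMv\ge\|M\|-2\gamma$, w.h.p., using $\tilde O(sm\sqrt{1+\mu/\gamma})$ bits.*

*Proof.* We maintain an interval $[a,a+w]$, initially $[0,5\Delta/t]$. The invariant is that $\|K\|\le a+w$ and that we hold a vector with Rayleigh quotient at least $a-\text{tiny}$.

While $w>\gamma$, put
$$\ell=a+w/3,\qquad\sigma=a+w+\max\{w,\mu\},\qquad Z=(\sigma-\ell)(\sigma-K)^{-1}.$$
Then $0\preceq Z\preceq2$. Eigenvalues of $K$ that are at most $\ell$ correspond to eigenvalues of $Z$ in $(0,1]$. If $\|K\|\ge\ell+w/3$, then $\|Z\|\ge1+\min\{1,\gamma/\mu\}/6$.

Starting from a random unit vector $g$, compute the Chebyshev iterates $T_j(Z)g$ by the three-term recurrence, using Lemma 11. Do this for $j\le q=\tilde O(\sqrt{1+\mu/\gamma})$, and stop if the norm exceeds a large fixed polynomial.

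Errors propagate through Chebyshev polynomials of the second kind. These are bounded by $j+1$ on $[-1,1]$ and by $(j+1)T_j$ on $[1,\infty)$. So the part of the iterate on eigenvalues at most $\ell$ has norm at most $2$. If $\|K\|\ge\ell+w/3$, the top component forces a stop w.h.p.

After a stop, the iterate has Rayleigh quotient at least $\ell-\text{tiny}$, and we keep the upper two thirds of the interval. Otherwise we keep the lower two thirds. There are $\tilde O(1)$ such steps.

If $K=B^TB$, we finally replace $u$ by $Bu/\|Bu\|$. By Cauchy–Schwarz this does not decrease the Rayleigh quotient. ∎

We may take $v\perp U$. When $U$ has $j-1$ columns, interlacing shows that the conjugated $M$ has norm at least $\lambda_j$. Each column therefore loses at most $2\gamma$, which gives (2). Finally, since $t\ge k(k/(\varepsilon^2sm))^{1/5}$,
$$\sqrt{\mu/\gamma}=2\Big(\frac{k^2}{\varepsilon^2stm}\Big)^{1/4}\le\frac{2t}k.$$
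So Step 5 also costs $\tilde O(stm)$. ∎

## 5 Lower bounds

Let $1/\eta$ be a perfect square of order $(\log sm)^{C_1}$, where $C_1$ is a large constant fixed at the end of the proof. In this section, $\lesssim$ hides only powers of $\log t$ that do not depend on $C_1$.

**Theorem 13.** *Suppose that $k/\eta^6\le t\le\eta^6m$, that $t-k$ is even, and that $\varepsilon\le\eta k^3t^{-5/2}(sm)^{-1/2}$. Any protocol after which the coordinator knows a matrix $U$ satisfying (1), with probability at least $2/3$, costs at least $\eta^6stm$ bits.*

We use the parameters
$$J=\lceil C\log t\rceil,\qquad r=\lfloor s/2\rfloor,\qquad m_0=\lfloor(m-t)/(2J)\rfloor,\qquad\delta=(k/t)^2.$$
Then $m_0\ge t/\eta^5$. Assume for contradiction that some protocol costs at most $\eta^5rtm_0$ bits.

### 5.1 Preliminaries

Let $\varphi$ be the standard Gaussian density on $\mathbb R^{t\times t}$. A *frame* is an $m_0\times t$ matrix with orthonormal columns. The first lemma says that a large set of Gaussian matrices stays well spread under almost every projection.

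**Lemma 14.** *Let $Z\in\mathbb R^{m_0\times t}$ have density $h\le e^{\eta^3tm_0}$ relative to the standard Gaussian measure. Let $f_Q$ be the density of $Q^TZ$, and fix $p\in(1,\infty]$. For a Haar-random frame $Q$,*
$$\Pr\big[\|f_Q\|_p>e^{9\eta t^2}\|\varphi\|_p\big]\le e^{-\eta^2tm_0}.$$

*Proof.* Suppose not, and let $\nu$ be Haar measure conditioned on the bad event. For each bad $Q$, choose $\psi_Q\ge0$ with $\|\psi_Q\|_{p'}\le1$ and $\int f_Q\psi_Q\ge e^{9\eta t^2}\|\varphi\|_p$. Here $p'$ is the conjugate exponent.

Put $\lambda=\lfloor\eta^2m_0/t\rfloor$ and $\ell=\lambda t$. Draw $Q_1,\dots,Q_\lambda$ independently from $\nu$, and let $G$ be standard Gaussian. Jensen's inequality gives
$$\big(e^{9\eta t^2}\|\varphi\|_p\big)^\lambda\le\mathbb E_Z\big(\mathbb E_{Q\sim\nu}\psi_Q(Q^TZ)\big)^\lambda\le e^{\eta^3tm_0}\,\mathbb E\prod_a\psi_{Q_a}(Q_a^TG).\tag{7}$$

Let $\Gamma$ be the $\ell\times\ell$ Gram matrix of $(Q_1\cdots Q_\lambda)$. Let $\Gamma_-$ be $\Gamma$ with every eigenvalue above $1$ replaced by $1$. The law $N(0,\Gamma)$ is a mixture of translates of $N(0,\Gamma_-)$. The density of $N(0,\Gamma_-)$ is at most $\det(\Gamma_-)^{-1/2}$ times the standard one. Apply this to each of the $t$ columns, and then apply Hölder's inequality in each of the $\lambda$ blocks:
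$$\mathbb E_G\prod_a\psi_{Q_a}(Q_a^TG)\le\det(\Gamma_-)^{-t/2}\|\varphi\|_p^\lambda.$$

Put $D=-\log\det\Gamma$. Since $\operatorname{tr}\Gamma=\ell$, the quantity $D$ is the sum of $x-1-\log x$ over the eigenvalues $x$ of $\Gamma$. For $x\le1$ we have $-\log x\le\eta+(x-1-\log x)/\eta$. Hence $-\log\det\Gamma_-\le\eta\ell+D/\eta$.

For independent Haar frames, Gram–Schmidt writes $\det\Gamma$ as a product of $\ell$ independent $\mathrm{Beta}(a,b)$ variables, with $a\ge(m_0-\ell)/2$ and $b\le\ell/2$. The derivative of the digamma function at $x\ge1$ is at most $2/x$. So each factor has $(-m_0/8)$-th moment at most $e^{\ell/2}$, and $\mathbb E\,e^{m_0D/8}\le e^{\ell^2/2}$.

Now apply Hölder's inequality with exponent $q=\eta m_0/(4t)$, and use that $\nu$ has density at most $e^{\eta^2tm_0}$:
$$\mathbb E_{\nu^\lambda}\,e^{tD/(2\eta)}\le\big(e^{\lambda\eta^2tm_0+\ell^2/2}\big)^{1/q}\le e^{6\eta\lambda t^2}.$$
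Also $\eta^3tm_0\le2\eta\lambda t^2$. The right side of (7) is therefore at most $(e^{8.5\eta t^2}\|\varphi\|_p)^\lambda$, a contradiction. ∎

Call a density $f$ *spread* if $\|f\|_p\le e^{9\eta t^2}\|\varphi\|_p$ for all $p=i/(i-1)$ with $1\le i\le\eta^{-1/2}$.

**Lemma 15.** *If $x_1,\dots,x_{r'}$ are independent with spread densities, then $r'^{-1/2}\sum_ix_i$ has density at most $(2\pi)^{-t^2/2}e^{10\sqrt\eta\,t^2}$.*

*Proof.* For $r'\le\eta^{-1/2}$ this is Fact 7. Otherwise let $p$ and $p_0$ be conjugate to $r'$ and $\eta^{-1/2}$. Interpolation with $L^1$ gives $\|f\|_p^{p'}\le\|f\|_{p_0}^{p_0'}$. Direct computation shows, for any $p>1$,
$$(2\pi e)^{-t^2/2}\le\|\varphi\|_p^{p'}\le(2\pi e)^{-t^2/2}e^{(p-1)t^2/4}.$$
Hence each density has $(\|f\|_p/\|\varphi\|_p)^{r'}\le e^{10\sqrt\eta\,t^2}$, and Fact 7 applies. ∎

### 5.2 Hard instance construction

Alice and Bob hold positive semidefinite $t\times t$ matrices $W_A$ and $W_B$. Put $W=W_A+W_B$, and assume that $\|W\|\le1$ and $\dim\ker W\ge k$. Alice simulates machines $1,\dots,r$, and Bob simulates the next $r$. If $s$ is odd, the last machine holds nothing.

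The ambient space is a *top block* $\mathbb R^t$ together with $2J$ copies of $\mathbb R^{m_0}$, padded with zero coordinates. Each player runs $J$ *stages*, and each stage uses its own copy. Set
$$z=8J,\quad\theta=\eta^{1/4},\quad\sigma=\theta/C,\quad\zeta_j=2^{1-j}\sigma,\quad u_j=\frac{\zeta_j}{z-1}\sqrt{\frac t{rm_0}},\quad\kappa=\theta u_1.$$

**One stage.** We omit the stage index. A stage has a public Haar frame $Q$ and a *target* $X\in\mathbb R^{t\times t}$. For $Z=(Z_1,\dots,Z_r)$, write $S(Z)=r^{-1/2}\sum_iQ^TZ_i$. The player privately draws standard Gaussian matrices $Z_i^0$ and $G$, and sets
$$Z_i=Z_i^0+Q\,\frac{X+\sigma G-S(Z^0)}{\sqrt r}.$$
Thus $S(Z)=X+\sigma G$. Relative to the standard Gaussian measure, $Z$ has density
$$\mathcal L=\varphi_\sigma(S-X)/\varphi(S),\tag{8}$$
where $\varphi_\sigma$ is the density of $\sigma G$.

The player's $i$-th machine receives the first set of columns below. One fixed machine of the *other* player receives the second:
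$$\frac1{\sqrt r}\begin{pmatrix}I\\ \zeta Z_i/\sqrt{m_0}\end{pmatrix},\qquad\begin{pmatrix}I\\Q\end{pmatrix}.$$
Put $\bar Z=\frac1{r\sqrt{m_0}}\sum_iZ_i$ and $B=\frac1{rm_0}\sum_iZ_iZ_i^T$. The stage adds $2I$ to the top block of $M$. In the Schur complement of $z-M$ onto the top block, it also subtracts
$$\Sigma=(Q+\zeta\bar Z)^T(z-QQ^T-\zeta^2B)^{-1}(Q+\zeta\bar Z).$$

**Lemma 16.** *There is a number $\alpha$, independent of $Q$ and $X$ and with $|\alpha|\le2/z$, such that the following holds. If $\|X\|\le\sqrt t$, then with probability $1-e^{-ct}$ all $\|Z_i\|\le3\sqrt{m_0}$ and*
$$\big\|\Sigma-\alpha I-u(X+X^T)/\sqrt t\big\|\le C(\sigma+\zeta)u.$$

*Proof.* Let $K_0=(z-QQ^T)^{-1}$ and $K=(z-QQ^T-\zeta^2B)^{-1}$. Since $K_0Q=Q/(z-1)$,
$$\Sigma=\frac I{z-1}+\frac{u(S+S^T)}{\sqrt t}+F(Z),\qquad F=\zeta^2\big[\bar Z^TK_0\bar Z+(Q+\zeta\bar Z)^TK_0BK(Q+\zeta\bar Z)\big].$$
On the convex set where all $\|Z_i\|\le3\sqrt{m_0}$, we have $\|F\|\le C\zeta^2/z$ and
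$$\|F(Z)-F(Z')\|\le\frac{C\zeta^2}{zr\sqrt{m_0}}\sum_i\|Z_i-Z_i'\|.\tag{9}$$
Both $Z^0$ and $Z$ lie in this set with probability $1-e^{-ct}$.

By (9) and Cauchy–Schwarz, for each unit $v$ the function $v^TFv$ is $C\zeta u/\sqrt t$-Lipschitz there in the Euclidean norm. By orthogonal invariance, the law of $v^TF(Z^0)v$ on this set depends on neither $v$ nor $Q$. Let $\alpha'$ be its median. Gaussian concentration and a net of $9^t$ vectors give $\|F(Z^0)-\alpha'I\|\le C\zeta u$ with probability $1-e^{-ct}$.

With the same probability, $\|Z_i-Z_i^0\|\le C\sqrt{t/r}$ and $\|G\|\le3\sqrt t$. Then (9) gives $\|F(Z)-F(Z^0)\|\le C\zeta u$. Take $\alpha=\alpha'+1/(z-1)$. ∎

**Choosing the targets.** Each stage cancels the error of the previous one. Alice sets
$$R_1=-\kappa W_A,\qquad X_j=\frac{\sqrt t\,R_j}{2u_j},\qquad R_{j+1}=R_j-(\Sigma_j-\alpha_jI).$$
If ever $\|R_j\|>\theta u_j$, she uses $X_j=0$ instead. Bob does the same with $W_B$. By Lemma 16 and the choice of $\sigma$, w.h.p. $\|R_j\|\le\theta u_j$ for all $j\le J+1$.

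Finally, machine $1$ receives the columns $\sqrt a\,I$ in the top block, where $a=z-4J-2\sum_j\alpha_j>0$. All entries are rounded to tiny precision and scaled to integers. Each machine has at most $m$ columns.

Before rounding, the stages telescope. W.h.p., $\operatorname{tr}M\le CJt$, and the Schur complement of $z-M$ onto the top block is
$$\kappa(W+E),\qquad\|E\|\le2^{1-J}.\tag{10}$$

### 5.3 Intermediate results

**Lemma 17.** *There is a two-party procedure on inputs $W_A,W_B$ as above whose transcript determines a subspace $F\subseteq\mathbb R^t$, with the following properties.*

1. *Always, $x^TWx\le\delta\|x\|^2$ for all $x\in F$.*
2. *With probability at least $1/2$, $\dim F\ge k/6$.*
3. *Under every input distribution, the information that the transcript reveals about the inputs, given the public coins, is $\lesssim\sqrt\eta\,t^2+k^2$.*

*Proof.* The players build the instance and run the PCA protocol with all messages made public. Both learn $U$. Let $U_0$ be its top block and $U_1$ the rest.

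**Correctness.** Complete the square in (10). For $x=(v,w)$,
$$x^T(z-M)x=\kappa v^T(W+E)v+(w-Lv)^TD(w-Lv),$$
where $D\succeq z-2\ge1$ and $\|L\|\le2\sqrt{2J}/(z-2)\le1/2$. Taking $v\in\ker W$ and $w=Lv$ shows that $z-M$ has $k$ eigenvalues that are at most $\kappa\|E\|$. So (2) gives
$$\kappa\operatorname{tr}(U_0^TWU_0)+\|U_1-LU_0\|_F^2\le2k\kappa\|E\|+C\varepsilon Jt+\text{tiny}\le k\kappa\delta/100.$$
The last step uses the hypothesis on $\varepsilon$ and the bound $\kappa\ge c\sqrt{\eta t/(sm)}/J$.

Since $\|U\|_F^2=k$ and $\|L\|\le1/2$, it follows that $\|U_0\|_F^2\ge k/2$. As $\|U_0\|\le1$, at least $k/3$ singular values of $U_0$ are at least $1/2$. Let $F'$ be the span of the corresponding left singular vectors. The compression of $W$ to $F'$ has trace at most $k\delta/25$, so fewer than $k/6$ of its eigenvalues exceed $\delta/4$.

The players exchange the compressions of $W_A$ and $W_B$ to $F'$, with total spectral error at most $\delta/4$. This takes $O(k^2\log t)$ bits. They let $F$ be the span of the eigenvectors of the sum with eigenvalue at most $\delta/2$. This proves (1) and (2) of the lemma.

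**Information.** Fix the inputs and the coins of the PCA protocol. Let $\mathbb P$ be the true law of the $Z_{ij}$, where $i$ indexes machines and $j$ stages. Let $\mathbb P_0$ make them independent standard Gaussians. By (8), $\mathbb P$ has density $\prod_j\mathcal L_j$, with the product over all $2J$ stages.

A transcript $\pi$ occurs exactly when each machine $i$ is consistent with the string $\pi_i$ on its link. Call a string *short* if it has at most $\eta^4tm_0$ bits. By the bound on the cost, at least $(1-\eta)r$ of each player's machines have short strings.

Let $a_{ij}(\tau)$ be the $\mathbb P_0$-probability that machine $i$ is consistent with $\tau$, given $Z_{i1},\dots,Z_{ij}$ and the frames that it holds. This does not depend on the frames of its own player's stages. As a function of $Z_{ij}$, the ratio $h_{ij}=a_{ij}(\pi_i)/a_{i,j-1}(\pi_i)$ is a probability density relative to the Gaussian measure.

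Call stage $j$ *good* if both of the following hold.

- (i) $\|S_j\|_F\le\theta t$.
- (ii) For each of the player's machines with $\pi_i$ short, $a_{i,j-1}(\pi_i)\ge e^{-\eta^3tm_0}$, and $Q_j^TZ_{ij}$ has a spread density under $h_{ij}$.

We first show that all stages are good w.h.p. Under $\mathbb P$, condition (i) fails at a given stage with probability at most $e^{-t^2/2}$. For (ii), work under $\mathbb P_0$ and fix a short $\tau$. The probability that machine $i$ is consistent with $\tau$ while $a_{i,j-1}(\tau)<e^{-\eta^3tm_0}$ is at most $e^{-\eta^3tm_0}$. When the lower bound on $a_{i,j-1}(\tau)$ holds, Lemma 14 applies, because $Q_j$ is independent of the density in question.

A union bound over machines, stages and short strings shows that (ii) fails somewhere with $\mathbb P_0$-probability at most $e^{-\eta^3tm_0/2}$. When (i) holds at all stages, $\prod_j\mathcal L_j\le(e/\sigma)^{2Jt^2}$. Since $m_0\ge t/\eta^5$, all stages are good with $\mathbb P$-probability $1-e^{-ct^2}$, averaged over the frames.

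Now fix the frames and $\pi$, and integrate out one player's stages from last to first. Given the earlier stages, both $X_j$ and condition (ii) are determined. Under the product of the $h_{ij}$, Lemma 15 applies to the machines with short strings. Adding the other machines cannot increase the maximum of the density. So $S_j$ has density at most $(2\pi)^{-t^2/2}e^{11\sqrt\eta\,t^2}$.

Under (i) we have $1/\varphi(S_j)\le(2\pi)^{t^2/2}e^{\sqrt\eta\,t^2/2}$, and $\varphi_\sigma$ integrates to $1$. Hence
$$\mathbb E_0\Big[\mathbf 1_{j\text{ good}}\,\mathcal L_j\prod_ia_{ij}\ \Big|\ \text{earlier stages}\Big]\le e^{12\sqrt\eta\,t^2}\prod_ia_{i,j-1}.$$
Iterating over the stages of both players gives
$$\mathbb P(\pi,\text{ all stages good}\mid\text{frames})\le e^{24J\sqrt\eta\,t^2}\,\mathbb P_0(\pi\mid\text{frames}).$$

The right side does not depend on $W_A$ or $W_B$. Use $\mathbb P_0$ as the reference law in the variational bound for mutual information. The good event then contributes at most $24J\sqrt\eta\,t^2+O(1)$ nats. Its indicator adds at most one bit. Its complement adds at most $e^{-ct^2}$ times the cost of the protocol, which is $O(1)$. The final exchange adds $O(k^2\log t)$. ∎

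The procedure finds approximate null vectors. Rescaling them repeatedly yields accurate ones.

**Lemma 18.** *Let $n_1=(t-k)/2$ and $1\le\Lambda\lesssim1$. Alice and Bob hold $n_1\times n_1$ matrices $N_A,N_B$ of norm at most $1$, and $N=N_A+N_B$. There is a test that makes $O((\Lambda+\log t)\log t)$ calls to Lemma 17 and uses no other communication. With probability $1-O(1/t)$, it accepts if $\|N^{-1}\|_*\le\Lambda t$, and it rejects if $\sigma_{\min}(N)\le t^{-10}$.*

*Proof.* Draw a public $n_1\times k$ matrix $G$ with $N(0,1/n_1)$ entries. Reject in the exponentially unlikely event that $\|G\|>3$. Define $W_A$ and $W_B$ as the quadratic forms
$$\tfrac1{64}\|N_Ax-v+Gw\|^2,\qquad\tfrac1{64}\|N_Bx+v\|^2$$
in $(x,v,w)\in\mathbb R^t$. Then $\|W\|\le1/4$, and $\mathcal N=\ker W$ has dimension at least $k$.

**One run.** Let $b=\lceil C(\Lambda+\log t)\rceil$, and let $T_0$ be a public Haar orthogonal matrix. For $a=0,\dots,b-1$, call Lemma 17 on $T_a^TW_AT_a$ and $T_a^TW_BT_a$, obtaining $F_a$. Then set
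$$T_{a+1}=T_a(I+P_{F_a}).$$
Each step increases $\|W^{1/2}T_a\|$ by at most $\sqrt\delta$, and $b\sqrt\delta\le1/2$. So every call is legal, and $Y=(T_bT_b^T)^{-1}$ satisfies
$$W\preceq Y,\qquad4^{-b}\preceq Y\preceq1.$$
The run returns the span $F$ of the eigenvectors of $Y$ with eigenvalue at most $\tau=e^{-b/100}\le t^{-40}$. On $F$ we always have $W\preceq\tau$.

**The test.** Perform $C\log t$ independent runs, and let $\bar P$ be the average of the projections $P_F$. Accept if the $k\times k$ block of $\bar P$ on the coordinates $w$ is $\succeq t^{-5}$.

**Soundness.** Let $y$ be a unit vector with $\|N^Ty\|\le t^{-10}$. With probability $1-O(1/t)$, $\|G^Ty\|\ge t^{-2}$. Every unit $(x,v,w)\in F$ has $\|Nx+Gw\|\le C\sqrt\tau$, so $|\langle G^Ty,w\rangle|\le2t^{-10}$. The quadratic form of $\bar P$ in the direction $G^Ty$ is then at most $4t^{-16}$, and the test rejects.

**Completeness.** Suppose $\|N^{-1}\|_*\le\Lambda t$. Then $\dim\mathcal N=k$. The matrix $\begin{pmatrix}N_A&-I\\N_B&I\end{pmatrix}$ has an inverse of nuclear norm at most $2\|N^{-1}\|_*+n_1$. Appending the columns of $G$ only increases singular values. So the positive eigenvalues $\omega_i$ of $W$ satisfy $\sum_i\omega_i^{-1/2}\le C\Lambda t$.

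Put $W'=W/(10\delta)$. Since $(I+P_{F_a})^2=I+3P_{F_a}$, step $a$ increases $\log\det(I+T_a^TW'T_a)$ by at most $0.3\dim F_a$. It increases $\log\det(T_aT_a^T)$ by exactly $\log4\cdot\dim F_a$. Subtracting,
$$\log\det(Y+W')\le\log\det(I+W')-\sum_a\dim F_a.$$
With probability at least $3/4$, the sum is at least $bk/24$.

Let $Y_{\mathcal N}$ be the compression of $Y$ to $\mathcal N$. Taking a Schur complement gives $\det(Y+W')\ge\det Y_{\mathcal N}\cdot\prod_i(\omega_i/10\delta)$. Using $\log(1+x^2)\le x$,
$$\log\det Y_{\mathcal N}\le\sum_i\log\Big(1+\frac{10\delta}{\omega_i}\Big)-\frac{bk}{24}\le C\Lambda k-\frac{bk}{24}\le-\frac{bk}{48}.$$
The $k$ eigenvalues of $Y_{\mathcal N}$ lie in $[4^{-b},1]$, so at least $k/200$ of them are at most $\tau$. By interlacing, $\dim F\ge k/200$. Moreover, every unit vector of $F$ is within $C\Lambda t\sqrt\tau$ of $\mathcal N$.

Both $W_A$ and $W_B$ vanish on $\mathcal N$. Multiplying $T_0$ on the left by a rotation of $\mathcal N$ therefore leaves all calls unchanged and rotates $F$. So $\mathbb E[P_{\mathcal N}P_FP_{\mathcal N}]$ is a multiple of $P_{\mathcal N}$. By taking traces, the multiple is at least $1/400$. The matrix Chernoff bound now gives $\bar P\succeq P_{\mathcal N}/800-t^{-15}$ with probability $1-O(1/t)$.

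Finally, every $w$ extends to a vector of $\mathcal N$ with norm at most $5\Lambda t\|w\|$. So the $w$-block of $P_{\mathcal N}$ is $\succeq(5\Lambda t)^{-2}$, and the test accepts. ∎

We next reduce eigenvalue counting to singularity. Put $\ell=\lceil C\log t\rceil$, and let $z_a=e^{a/\ell}$ for the $L=4\ell^2+1$ integers $|a|\le2\ell^2$. Let $d$ be the largest integer with $(2L+1)d\le n_1$, so that $t\lesssim d$.

For a symmetric $d\times d$ matrix $H$, define $D$ (block diagonal) and $B$ (stacked) by their blocks
$$D_a=\frac1{\max\{1,z_a\}}\begin{pmatrix}H&z_aI\\z_aI&-H\end{pmatrix},\qquad B_a=\min\{1,\sqrt{z_a}\}\begin{pmatrix}I\\0\end{pmatrix}.$$
Let $G$ be $d\times d$ with i.i.d. $N(0,1/d)$ entries. Let $\Theta_q$ be diagonal, with $q$ entries $+1$ followed by $d-q$ entries $-1$. Set
$$N_q=\begin{pmatrix}D&-BG\Theta_q\\ \frac2{\pi\ell}B^T&G\end{pmatrix}.$$
This matrix is an affine function of $H$.

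**Lemma 19.** *Suppose $\|H\|\le1$, $\|H^{-1}\|\le Cd$ and $\|H^{-1}\|_*\le Cd\log d$. Suppose also that $H$ has $p\in[0.1d,0.9d]$ positive eigenvalues.*

1. *W.h.p., $\sigma_{\min}(N_q)\le t^{-10}$ for every $q\ne p$.*
2. *With probability at least $0.98$, $\|N_p^{-1}\|_*\lesssim d$.*

*Proof.* The Schur complement of $D$ in $N_q$ is $\tilde S=G+f(H)G\Theta_q$, where
$$f(x)=\frac2{\pi\ell}\sum_a\frac{z_ax}{x^2+z_a^2}=\frac{\operatorname{sign}x}{\pi\ell}\sum_a\operatorname{sech}\Big(\frac a\ell-\log|x|\Big).$$
By Poisson summation, the same sum over all integers $a$ equals $\operatorname{sign}x+O(e^{-\pi^2\ell})$. On the spectrum of $H$, the omitted terms contribute $O(e^{-\ell})$. So $\tilde S$ is w.h.p. within $O(e^{-\ell})$ of $S=G+\operatorname{sign}(H)G\Theta_q$.

Write the rows of $S$ in an eigenbasis of $H$. Then $S$ is block diagonal, with independent Gaussian blocks of sizes $p\times q$ and $(d-p)\times(d-q)$.

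If $q\ne p$, then $S$ has a unit null vector $x$. The matrix $N_q$ maps $(D^{-1}BG\Theta_qx,\,x)$ to $(0,\tilde Sx)$, which proves the first claim.

If $q=p$, Fact 6(b) gives $\|S^{-1}\|_*\lesssim d$ with probability $0.99$. Block inversion gives
$$N_p^{-1}=\begin{pmatrix}D^{-1}&0\\0&0\end{pmatrix}+\begin{pmatrix}D^{-1}BG\Theta_p\\I\end{pmatrix}\tilde S^{-1}\begin{pmatrix}-\frac2{\pi\ell}B^TD^{-1}&I\end{pmatrix}.$$
Replacing $\tilde S$ by $S$ changes this by a tiny amount. We have $\|D^{-1}\|_*\le2L\|H^{-1}\|_*\lesssim d$.

Put $\Xi=\sqrt L\,|H|^{-1/2}$. Then $B^TD^{-2}B\preceq\Xi^2$, $I\preceq\Xi^2$ and $\|\Xi\|_F^2\lesssim d$. It remains to bound the nuclear norms of $\Xi S^{-1}\Xi$ and $\Xi G\Theta_pS^{-1}\Xi$.

Take an SVD of each block, so that $S^{-1}=\sum_i\sigma_i^{-1}v_iu_i^T$. Given the singular values, each $u_i$ and each $v_i$ is uniform on the unit sphere of a subspace of dimension at least $0.1d$. Also, $G\Theta_pv_i$ is $\pm\sigma_iu_i/2$ plus a Gaussian vector with covariance $\preceq I/d$. So $\Xi u_i$, $\Xi v_i$ and $\Xi G\Theta_pv_i$ all have mean squared norm $\lesssim1$.

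By Cauchy–Schwarz, both nuclear norms have conditional expectation $\lesssim\sum_i\sigma_i^{-1}\lesssim d$. Markov's inequality completes the proof. ∎

### 5.4 Main Argument

*Proof of Theorem 13.* Alice and Bob hold $d\times d$ GOE matrices $X$ and $Y$. Corresponding entries have correlation $\rho$, which is either $0$ or $\rho_1=(\log d)/d$. We construct a test for $\rho$. The players abort in the exponentially unlikely event that $\|X\|$ or $\|Y\|$ exceeds $3$.

They draw a public uniform $\omega\in[1/2,1]$ and consider
$$H=\frac14\Big(\frac{X+Y}{\sqrt2}-\omega\Big).$$
The matrix $(X+Y)/\sqrt2$ is $\sqrt{1+\rho}$ times a GOE matrix. Let $p$ be the number of positive eigenvalues of $H$, and let $F_\rho$ be the semicircle mass above $\omega/\sqrt{1+\rho}$.

The distance $W_1\le W_2$ is the $L^1$ distance between distribution functions. So Fact 6(a) gives $\mathbb E|p-dF_\rho|\le C\sqrt{\log d}$. On the other hand, $d(F_{\rho_1}-F_0)\ge c\log d$. Hence there is a public set $\mathcal Q$ of $O(\sqrt{\log d})$ integers, depending on $\omega$, with
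$$\Pr_{\rho=0}[p\in\mathcal Q]\ge0.99,\qquad\Pr_{\rho=\rho_1}[p\notin\mathcal Q]\ge0.99.$$

Given $X$ and $Y$, each eigenvalue of $H$ has density at most $8$, because $\omega$ is uniform. It follows that the hypotheses of Lemma 19 hold with probability at least $0.98$.

Each $N_q$ is a sum of a matrix known to Alice and a matrix known to Bob, both of norm $O(\log t)$. The players scale these down and pad them to size $n_1$ with an identity block. They apply Lemma 18 for every $q\in\mathcal Q$, and declare $\rho=0$ if some test accepts. By Lemma 19, they are correct with probability at least $0.9$ under both hypotheses.

Let $\Pi$ be the whole transcript. Apply Fact 5 for each value of the public coins and average:
$$I(\Pi;X,Y\mid\text{public coins})\ge c/\rho_1^2\ge t^2/(\log t)^{C_2}.$$
The test makes $\lesssim1$ calls to Lemma 17. Given the earlier transcript, the inputs of each call are functions of $X$ and $Y$. The chain rule and Lemma 17(3) give
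$$I(\Pi;X,Y\mid\text{public coins})\le(\log t)^{C_2}\big(\sqrt\eta\,t^2+k^2\big).$$
The constant $C_2$ does not depend on $C_1$, and $k\le\eta^6t$. For large $C_1$ the two bounds contradict each other. So every protocol costs more than $\eta^5rtm_0\ge\eta^6stm$ bits. ∎

*Proof of Theorem 1.* The upper bound is Theorem 10.

The lower bound $\Omega(skm)$ is due to [BWZ16]. Here is a short argument that covers every $s\ge2$. Give machine $1$ the matrix $\binom IB$, with $B$ uniform in $\{0,1\}^{(m-k)\times k}$, and give the others zeros. Then $\Delta=0$, so every other machine must learn $B$. By Fano's inequality, each of their links carries $\Omega(km)$ bits in expectation.

This suffices when $t_*\le k/\eta^{13}$. Otherwise choose $t\in[\eta^6t_*/2,\ \eta^6t_*]$ with $t-k$ even. The hypotheses of Theorem 13 then hold, even with $2\varepsilon$ in place of $\varepsilon$. One machine can send a rounded copy of $U$ to the coordinator using $\tilde O(km)$ bits. This is within logarithmic factors of a cost that we have just shown to be necessary. Hence the protocol costs $\tilde\Omega(smt_*)$. ∎

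*Proof of Corollary 2.* Two machines simulate the algorithm by passing its state through the coordinator, at cost $O(pS)$. The coordinator computes $U$ from the final state. If $t_*>k/\eta^{13}$, apply Theorem 13 with $s=2$. Otherwise, use that the final state must determine the matrix $B$ above, so that $S=\Omega(km)$. ∎

## References

- [AL16] Z. Allen-Zhu, Y. Li. LazySVD: even faster SVD decomposition yet without agonizing pain. NeurIPS 2016.
- [BCW22] A. Bakshi, K. Clarkson, D. Woodruff. Low-rank approximation with $1/\epsilon^{1/3}$ matrix-vector products. STOC 2022.
- [Bec75] W. Beckner. Inequalities in Fourier analysis. Ann. of Math. 102, 1975.
- [BHSW20] M. Braverman, E. Hazan, M. Simchowitz, B. Woodworth. The gradient complexity of linear regression. COLT 2020.
- [BKLW14] M.-F. Balcan, V. Kanchanapally, Y. Liang, D. Woodruff. Improved distributed principal component analysis. NeurIPS 2014.
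- [BL76] H. Brascamp, E. Lieb. Best constants in Young's inequality, its converse, and its generalization to more than three functions. Adv. Math. 20, 1976.
- [BN23] A. Bakshi, S. Narayanan. Krylov methods are (nearly) optimal for low-rank approximation. FOCS 2023.
- [BWZ16] C. Boutsidis, D. Woodruff, P. Zhong. Optimal principal component analysis in distributed and streaming models. STOC 2016; arXiv:1504.06729.
- [CR12] A. Chakrabarti, O. Regev. An optimal lower bound on the communication complexity of Gap-Hamming-Distance. SIAM J. Comput. 41, 2012.
- [CW09] K. Clarkson, D. Woodruff. Numerical linear algebra in the streaming model. STOC 2009.
- [Dal12] S. Dallaporta. Eigenvalue variance bounds for Wigner and covariance random matrices. Random Matrices Theory Appl. 1, 2012; arXiv:1203.1597.
- [FSS13] D. Feldman, M. Schmidt, C. Sohler. Turning big data into tiny data. SODA 2013.
- [G+16] D. Garber, E. Hazan, C. Jin, S. Kakade, C. Musco, P. Netrapalli, A. Sidford. Faster eigenvector computation via shift-and-invert preconditioning. ICML 2016.
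- [G+24] M. Ghadiri, Y. T. Lee, S. Padmanabhan, W. Swartworth, D. Woodruff, G. Ye. Improving the bit complexity of communication for distributed convex optimization. STOC 2024.
- [GP14] M. Ghashami, J. Phillips. Relative errors for deterministic low-rank matrix approximations. SODA 2014.
- [HLPS19] U. Hadar, J. Liu, Y. Polyanskiy, O. Shayevitz. Communication complexity of estimating correlations. STOC 2019; arXiv:1901.09100.
- [HLZZ21] Z. Huang, X. Lin, W. Zhang, Y. Zhang. Communication-efficient distributed covariance sketch, with application to distributed PCA. JMLR 22, 2021.
- [JZ13] R. Johnson, T. Zhang. Accelerating stochastic gradient descent using predictive variance reduction. NeurIPS 2013.
- [KVW14] R. Kannan, S. Vempala, D. Woodruff. Principal component analysis and higher correlations for distributed data. COLT 2014.
- [Lib13] E. Liberty. Simple and deterministic matrix sketching. KDD 2013.
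- [SER18] M. Simchowitz, A. El Alaoui, B. Recht. Tight query complexity lower bounds for PCA via finite sample deformed Wigner law. STOC 2018.
- [She12] A. Sherstov. The communication complexity of gap Hamming distance. Theory of Computing 8, 2012.
- [Ste93] F. Stenger. *Numerical Methods Based on Sinc and Analytic Functions.* Springer, 1993.
- [Sza91] S. Szarek. Condition numbers of random matrices. J. Complexity 7, 1991.
- [Tro12] J. Tropp. User-friendly tail bounds for sums of random matrices. Found. Comput. Math. 12, 2012.
- [Vid12] T. Vidick. A concentration inequality for the overlap of a vector on a large set. Chicago J. Theoret. Comput. Sci., 2012.
- [Wan26] C. Wang. Communication complexity of integer matrix singularity. arXiv:2610.33521.
- [Woo14] D. Woodruff. Low rank approximation lower bounds in row-update streams. NeurIPS 2014.
- [Z+26] H. Zhang, W. Wu, C. Zhang, Y. Li, C. Zheng, C. Fang, H. Li, Z. Lin. Matrix-vector complexity of low-rank approximation. arXiv:2609.35840.
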